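\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\p{\partial}
\def\N{\mathcal{N}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[3D anisotropic NLW: a short proof]{A short proof of global stability for 3D anisotropic wave equations with one common speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
X.~Wang proved small data global existence, sharp decay and scattering for a quadratic system of two $3D$ wave equations whose light cones are tangent along one axis. We give a short proof of his theorem. A pointwise null form inequality propagates one power of $x$ on the profiles. Since a ray starting far from the vertex of a cone cannot stay near that cone for long, the same inequality shows that the nonlinearity is integrable in spacetime. Decay and scattering then follow from Duhamel's formula. The proof uses no normal forms, no atomic spaces and no analysis of time resonances.
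\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and the system}

A uniaxial crystal carries two families of light waves, whose speeds agree only along the optic axis. As a model for their interaction, Wang \cite{Wang} introduced the system
\be\label{system}
\left\{\begin{array}{l}
(\p_t^2-\Delta_a)u_a=\N_a:=\p_tu_1\p_tu_2-\p_{x_1}u_1\p_{x_1}u_2+\sum_{i,j\in\{2,3\}}\mathcal Q^a_{i,j}(\p_{x_i}u_1,\p_{x_j}u_2),\\[2pt]
\Delta_1:=\p_{x_1}^2+\p_{x_2}^2+\p_{x_3}^2,\qquad \Delta_2:=\p_{x_1}^2+c_1^2\p_{x_2}^2+c_2^2\p_{x_3}^2,\\[2pt]
(u_a,\p_tu_a)|_{t=0}=(f_a,g_a),\qquad a\in\{1,2\},
\end{array}\right.
\ee
with real data and $(c_1,c_2)\in(0,1)^2\cup(1,\infty)^2$. The two light cones touch along the $x_1$-axis and nowhere else.

To describe $\mathcal Q^a_{i,j}$, write
\[
B[m](f,g)(x):=(2\pi)^{-6}\iint e^{ix\cdot(\xi+\eta)}m(\xi,\eta)\widehat f(\xi)\widehat g(\eta)\,d\xi d\eta,
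\]
and let $\mathcal S^n$ be the algebra of symbols satisfying
\be\label{symbol}
|\p_\xi^\beta\p_\eta^\gamma m(\xi,\eta)|\lesssim|\xi|^{-|\beta|}|\eta|^{-|\gamma|},\qquad|\beta|,|\gamma|\le n.
\ee
We assume that $\mathcal Q^a_{i,j}=B[\mathfrak q^a_{i,j}]$ with $\mathfrak q^a_{i,j}\in\mathcal S^6$.

\subsection{Earlier work}

Quadratic wave equations in $3D$ can blow up for small data (John \cite{John}), but have global small solutions under the null condition (Klainerman \cite{Kl86}, Christodoulou \cite{Chr}). Klainerman--Sideris \cite{KS} removed the Lorentz boosts from the vector field method. Pusateri--Shatah \cite{PS} treated nonlocal null forms and multiple isotropic speeds by the spacetime resonance method of Germain--Masmoudi--Shatah \cite{GMS}.

Anisotropic systems lack rotational symmetry as well. Liess \cite{Liess} proved linear decay estimates for crystal optics. Anderson \cite{And} proved global stability for $2D$ cubic systems with transversal cones. Klainerman--Wang \cite{KW} derived decay from the scaling vector field and applied it to cubic systems in $3D$.

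For the quadratic system \eqref{system}, the only proof we know is the original one \cite{Wang}. It propagates a weight of order $1+\alpha$ on the profiles, in an atomic norm of the kind introduced by Ionescu--Pausader \cite{IP}. This requires normal forms, expansions of the phases near the resonant set, and a separate treatment of many combinations of signs and frequencies.

\subsection{The theorem}

Let $\Lambda_a:=\sqrt{-\Delta_a}$ and $U_a:=(\p_t-i\Lambda_a)u_a$. The following statement contains \cite[Theorem 1.1]{Wang}.

\begin{theorem}\label{main}
Let $N_0=10^5$, $\alpha=10^{-3}$, $\delta\in(0,10^{-3}]$ and $(c_1,c_2)\in(0,1)^2\cup(1,\infty)^2$. If $\epsilon_0>0$ is sufficiently small and the data $(f_a,g_a)\in H^{N_0}(\R^3)$ satisfy
\be\label{data}
\sum_{a=1,2}\|U_a(0)\|_{H^{N_0}}+\|\jb x^{1+\alpha}U_a(0)\|_{L^2}\le\epsilon_0,
\ee
then \eqref{system} has a global solution, and
\be\label{bounds}
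\sup_{t\ge0}\sum_{a=1,2}\jb t^{-\delta}\|U_a(t)\|_{H^{N_0}}+\jb t\|U_a(t)\|_{W^{4,\infty}}\lesssim\epsilon_0.
\ee
The solution scatters: there are $h_a^\infty\in L^2$ such that, for all $t\ge0$,
\be\label{scatter}
\big\|\jb\xi^8\big(\widehat{U_a}(t,\xi)-e^{-it\Lambda_a(\xi)}\widehat{h_a^\infty}(\xi)\big)\big\|_{L^\infty_\xi}\lesssim\epsilon_0^2\jb t^{-1/100}.
\ee
If moreover $\|\jb\xi^8\widehat{U_a}(0,\xi)\|_{L^\infty_\xi}\le\epsilon_0$, then $\sup_{t\ge0}\|\jb\xi^8\widehat{U_a}(t,\xi)\|_{L^\infty_\xi}\lesssim\epsilon_0$.
\end{theorem}

\begin{remark}
In \cite{Wang} the $L^\infty_\xi$ bound on the data is a standing hypothesis and is part of the bootstrap. Here it is needed only for the last assertion.
\end{remark}

\begin{remark}
The symbol condition in \cite{Wang} is written for $\mathfrak q(\zeta-\eta,\eta)$, with $100$ derivatives in each variable. If these act on the two arguments of $\mathfrak q$, it says that $\mathfrak q\in\mathcal S^{100}$. If they act on the composite $M(\zeta,\eta):=\mathfrak q(\zeta-\eta,\eta)$, it still implies $\mathfrak q\in\mathcal S^6$. Indeed, put $\xi=\zeta-\eta$. For $|\xi|\ge|\eta|/4$ the chain rule suffices. Otherwise expand $r\mapsto(\p_\zeta^\beta\p_\eta^\gamma M)(\zeta,\zeta-r\xi/|\xi|)$ about $r=|\zeta|/2$, with integral remainder of order $|\beta|+1$, and evaluate at $r=|\xi|$. This gives $|\p_\zeta^\beta\p_\eta^\gamma M|\lesssim|\eta|^{-|\beta|-|\gamma|}$, and the chain rule applies again.
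\end{remark}

\subsection{Ideas of the proof and plan of the paper}

We use the weight $\jb x^{1+\alpha}$ only for the free evolution of the data, and never propagate it. The only bootstrap assumption is the $1/t$ decay.

\smallskip
$\bullet$\quad\textit{Step (i)}\quad A pointwise null form inequality.

In a bilinear expression, the group velocity of either input can be replaced by $x/t$, at the cost of $1/t$ times a term with one weight on a profile. The two velocities lie on different ellipsoids. Comparing the equations of these ellipsoids shows that all of $(t+|x|)\N_a$ consists of such terms. One weight then propagates by Gronwall's inequality. The integration by parts in frequency is that of \cite{GMS,PS}, and the resulting inequality is modelled on the classical one in \cite{Kl86}.

\smallskip
$\bullet$\quad\textit{Step (ii)}\quad Integrability of the nonlinearity.

Step (i) gives $\|\N_a(t)\|_{L^1}\lesssim t^{-1+2\delta}$, so only a small gain is missing. The unweighted factor is concentrated near its own cone. The part of that cone which is close to the other cone has small volume. The remaining part is crossed quickly by the weighted factor, which we show by an Egorov-type argument. Hence $\N_a\in L^1_{t,x}$. Gains from crossing a characteristic surface are familiar from Alinhac's ghost weight \cite{Ali} and from the $1D$ argument of Luli--Yang--Yu \cite{LYY}, and gains from a small volume of interaction appear in \cite{And,Wang}.

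\smallskip
$\bullet$\quad\textit{Step (iii)}\quad Decay and scattering.

The $L^1_{t,x}$ bound controls the profiles in $L^\infty_\xi$ directly. It also recovers the sharp decay through the $L^1\to L^\infty$ estimate, in the manner of Klainerman--Ponce \cite{KP}.

\smallskip
Section \ref{boot} sets up the bootstrap and carries out Step (iii). Sections \ref{energy} and \ref{Lone} contain Steps (i) and (ii). Apart from textbook inequalities, the only result we quote is the Calder\'on--Vaillancourt theorem.

\section{The bootstrap argument}\label{boot}

\subsection{Notation}

Fix an even smooth $\theta:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $k\in\Z$ let $P_k$ be the multiplier with symbol $\psi_k(\xi):=\theta(2^{-k}|\xi|)-\theta(2^{1-k}|\xi|)$, and let $k_+:=\max\{k,0\}$. We write $D=-i\nabla$, $\|\cdot\|_p=\|\cdot\|_{L^p(\R^3)}$, and
\[
\|f\|_X:=\|f\|_{H^{N_0}}+\|xf\|_2,\qquad\|f\|_Y:=\sum_{k\in\Z}2^{4k_+}\|P_kf\|_\infty.
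\]
By Bernstein's inequality, $\|f\|_{W^{4,\infty}}\lesssim\|f\|_Y\lesssim\|f\|_{H^6}$. Hardy's inequality in $\xi$ gives
\be\label{hardy}
\||D|^{-1}f\|_2+\|x\,m(D)f\|_2\lesssim\|xf\|_2,\qquad\|P_kf\|_2\lesssim2^{-|k|}\|f\|_X,
\ee
whenever $|m|+|\xi||\nabla m|\lesssim1$.

Let $A_1:=I$ and $A_2:=\operatorname{diag}(1,c_1^2,c_2^2)$, so that $\Lambda_a(\xi)=(\xi\cdot A_a\xi)^{1/2}$. For $\mu\in\{+,-\}$ set
\[
|x|_a:=(x\cdot A_a^{-1}x)^{1/2},\qquad V_a^\mu(\xi):=\mu\nabla\Lambda_a(\xi),\qquad S_a^\mu(t):=e^{-i\mu t\Lambda_a}.
\]
The $a$-th light cone is $\{|x|_a=t\}$, and
\be\label{velocity}
|V_a^\mu(\xi)|_a=1,\qquad\big(x-tV_a^\mu(D)\big)S_a^\mu(t)f=S_a^\mu(t)(xf).
\ee
The hypothesis on $(c_1,c_2)$ is used only through
\be\label{tangent}
\big||x|_1^2-|x|_2^2\big|\sim|x'|^2,\qquad x':=(x_2,x_3).
\ee
Finally, an ellipsoid $\{|x|_a=r\}$ meets a ball of radius $\rho$ in a set of area $O(\rho^2)$, uniformly in $r$. Therefore, for $s>2$ and $F\ge0$,
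\be\label{area}
\sup_{y\in\R^3}\int_{\R^3}F(|x|_a)\jb{x-y}^{-s}dx\lesssim_s\int_0^\infty F(r)\,dr.
\ee

\subsection{Profiles and the bootstrap assumption}

Put $U_a^\mu:=(\p_t-i\mu\Lambda_a)u_a$ and $h_a^\mu(t):=S_a^\mu(-t)U_a^\mu(t)$. Then $U_a^+=U_a$, and $U_a^-(0)=\overline{U_a(0)}$ also satisfies \eqref{data}. We have
\[
\p_tu_a=\frac12\sum_\mu U_a^\mu,\qquad\nabla u_a=-\frac12\sum_\mu A_a^{-1}V_a^\mu(D)U_a^\mu.
\]
Thus \eqref{system} is equivalent to
\be\label{profile}
\p_th_a^\mu=S_a^\mu(-t)\N_a,\qquad\N_a=\sum_{\mu,\nu}B[q_a^{\mu\nu}](U_1^\mu,U_2^\nu),
\ee
with $u_a$ recovered by integrating $\p_tu_a$ in time. Each symbol $q=q_a^{\mu\nu}$ has the form
\be\label{q}
q=\frac14(1-v_1w_1)+\sum_{i,j\in\{2,3\}}m_{ij}v_iw_j,\qquad v:=V_1^\mu(\xi),\quad w:=V_2^\nu(\eta),
\ee
where $m_{ij}=\mathfrak q^a_{i,j}/(4c_{j-1}^2)\in\mathcal S^6$.

By \eqref{velocity}, $S_a^\mu(t)$ is a strongly continuous group on $X$. By \eqref{tame} and by \eqref{weighted} at $t=0$, both proved below for arbitrary functions, $B[q]$ maps $X\times X$ boundedly into $X$. The contraction principle therefore gives a unique maximal solution with $h_a^\mu\in C^1_tX$, which continues as long as its $X$-norm stays bounded.

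Let $\epsilon_1:=K\epsilon_0$, where $K\ge1$ is a large constant fixed below and $\epsilon_0$ is small in terms of $K$ and $\delta$. Until $K$ is fixed, implicit constants do not depend on it. We assume that the solution exists on $[0,T_*]$ and that
\be\label{bootstrap}
\sup_{t\in[0,T_*]}\jb t\sum_{a,\mu}\|U_a^\mu(t)\|_Y\le\epsilon_1.
\ee

\subsection{Linear decay}

\begin{lemma}\label{linear}
For $t>0$ and $k\in\Z$,
\begin{align}
\|S_a^\mu(t)P_kf\|_\infty&\lesssim t^{-1}2^{2k}\|P_kf\|_1,\label{disp}\\
\|S_a^\mu(t)f\|_Y&\lesssim t^{-1}\big(\|f\|_{H^{N_0}}+\|\jb x^{1+\alpha}f\|_2\big).\label{free}
\end{align}
\end{lemma}

\begin{proof}
Choose $\omega\in C_c^\infty(0,\infty)$ with $\omega(\Lambda_a(\xi))=1$ on the support of $\psi_0$. The kernel $E_k$ of $S_a^\mu(t)\omega(2^{-k}\Lambda_a)$ satisfies
\[
|E_k(x)|\lesssim t^{-1}2^{2k}\jb{2^k(t-|x|_a)}^{-2}.
\]
To see this, reduce to $a=1$, $k=0$ by a linear change of variables and scaling. In polar coordinates, $E_0=r^{-1}(\Theta(t-r)-\Theta(t+r))$ with $r=|x|$ and $\Theta$ Schwartz. The bound is immediate for $r\ge t/2$, and follows from the mean value theorem for $r\le t/2$. This proves \eqref{disp}.

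With $s=1+\alpha/2$, the Cauchy--Schwarz inequality and \eqref{area} give
\[
\|S_a^\mu(t)P_kf\|_\infty\le\sup_y\|E_k(x)\jb{x-y}^{-s}\|_{L^2_x}\|\jb x^sP_kf\|_2\lesssim t^{-1}2^{3k/2}\|\jb x^sP_kf\|_2.
\]
Normalize the bracket in \eqref{free} to be $1$. Young's inequality and $\jb x\lesssim\jb{x-y}\jb y$ give $\|\jb x^{1+\alpha}P_kf\|_2\lesssim1+2^{-(1+\alpha)k}$. This suffices for the sum over $k\le0$. For $k>0$ we interpolate with $\|P_kf\|_2\lesssim2^{-N_0k}$. Since $N_0\alpha/(2+2\alpha)>49$, we get $\|\jb x^sP_kf\|_2\lesssim2^{-49k}$, which suffices for the sum over $k>0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We use Propositions \ref{propE} and \ref{propL} to improve \eqref{bootstrap}. For $t\le2$, \eqref{E1} gives $\|U_a^\mu(t)\|_Y\lesssim\epsilon_0$. For $t\ge2$, write
\[
U_a^\mu(t)=S_a^\mu(t)U_a^\mu(0)+\int_0^tS_a^\mu(t-s)\N_a(s)\,ds.
\]
The first term is $O(\epsilon_0/t)$ in $Y$ by \eqref{free}. For the second, let $\tau:=\frac12t^{99/100}$. By \eqref{disp} and \eqref{L1}, applied separately on $[0,t/2]$ and $[t/2,t-\tau]$,
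\[
\int_0^{t-\tau}\|S_a^\mu(t-s)P_k\N_a(s)\|_\infty ds\lesssim\epsilon_1^2\,2^{2k-10k_+}\big(t^{-1}+\tau^{-1}t^{-1/100}\big)\lesssim\epsilon_1^2\,2^{2k-10k_+}t^{-1}.
\]
For $s\in[t-\tau,t]$, \eqref{E2} gives
\[
\|P_k\N_a(s)\|_2\lesssim\epsilon_1^2t^{\delta-1}\min\{t^{-1},2^{-N_0k_+}\}\le\epsilon_1^2t^{\delta-2+1/200}2^{-10k_+}.
\]
By Bernstein's inequality and $\delta\le1/200$, this interval contributes $O(\epsilon_1^22^{3k/2-10k_+}t^{-1})$. Summing over $k$ with the weight $2^{4k_+}$, we obtain
\[
\sup_{t\in[0,T_*]}\jb t\sum_{a,\mu}\|U_a^\mu(t)\|_Y\le C(\epsilon_0+\epsilon_1^2).
\]
For $K\ge4C$ and $\epsilon_0$ small, the right side is at most $\epsilon_1/2$. By continuity, \eqref{bootstrap} holds on the whole interval of existence. By \eqref{E1}, the solution is global and satisfies \eqref{bounds}.

Define $h_a^\infty:=U_a(0)+\int_0^\infty S_a^+(-s)\N_a(s)\,ds$, which converges in $L^2$ by \eqref{E2}. For $\xi\ne0$, \eqref{L1} gives
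\[
\jb\xi^8\big|\widehat{h_a^+}(t,\xi)-\widehat{h_a^\infty}(\xi)\big|\lesssim\sum_{k:\,\psi_k(\xi)\ne0}2^{8k_+}\int_t^\infty\|P_k\N_a(s)\|_1ds\lesssim\epsilon_0^2\jb t^{-1/100}.
\]
This is \eqref{scatter}. Applying it at the times $0$ and $t$ gives the last assertion of the theorem.\qed

\section{The energy estimate and the weighted estimate of profiles}\label{energy}

\begin{proposition}\label{propE}
Under \eqref{bootstrap}, for $t\in[0,T_*]$,
\begin{align}
\|h_a^\mu(t)\|_X&\lesssim\epsilon_0\jb t^\delta,\label{E1}\\
\|\p_th_a^\mu(t)\|_X+\|\N_a(t)\|_{H^{N_0}}+\jb t\|\N_a(t)\|_2&\lesssim\epsilon_1^2\jb t^{\delta-1}.\label{E2}
\end{align}
\end{proposition}

The proof rests on two lemmas, which do not use the equation.

\subsection{Bilinear multipliers}

Write $[g]_r:=\sum_k\|P_kg\|_r$ and $\kappa_k(z):=2^{3k}\jb{2^kz}^{-5}$.

\begin{lemma}\label{bilinear}
Let $m\in\mathcal S^5$. There are multipliers $m_{k,z}(\xi)$ with $|m_{k,z}|\lesssim\kappa_k(z)$ such that
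\be\label{rep}
B[m](f,g)(x)=\sum_{k\in\Z}\int_{\R^3}\big(m_{k,z}(D)f\big)(x)\,(P_kg)(x-z)\,dz.
\ee
For $(p,r)=(2,\infty)$ and $(p,r)=(1,2)$,
\begin{align}
\|B[m](f,g)\|_p&\lesssim\|f\|_2[g]_r,\label{holder}\\
\|B[m](f,g)\|_p+\|\Delta^{N_0/2}B[m](f,g)\|_p&\lesssim\|f\|_{H^{N_0}}[g]_r+[f]_r\|g\|_{H^{N_0}}.\label{tame}
\end{align}
The same statements hold with the roles of the two arguments exchanged.
\end{lemma}

\begin{proof}
Let $\widetilde\psi_k:=\psi_{k-1}+\psi_k+\psi_{k+1}$ and
\[
m_{k,z}(\xi):=(2\pi)^{-3}\int e^{iz\cdot\eta}m(\xi,\eta)\widetilde\psi_k(\eta)\,d\eta.
\]
Five integrations by parts give the bound on $m_{k,z}$, and Fourier inversion gives \eqref{rep}. Then \eqref{holder} follows from H\"older's inequality and Plancherel's theorem. Since $N_0$ is even, the symbol $m':=m\,|\xi+\eta|^{N_0}/(|\xi|^{N_0}+|\eta|^{N_0})$ lies in $\mathcal S^5$. Moreover,
\[
\Delta^{N_0/2}B[m](f,g)=B[m'](\Delta^{N_0/2}f,g)+B[m'](f,\Delta^{N_0/2}g).
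\]
Hence \eqref{tame} follows from \eqref{holder} and its mirror image.
\end{proof}

\subsection{The null form inequality}

Let $\mathcal G:=\{x_1,x_2,x_3,|D|^{-1}\}$. By \eqref{hardy}, every $\Gamma\in\mathcal G$ maps $X$ boundedly into $L^2$.

\begin{lemma}\label{null}
Let $q$ be as in \eqref{q}. There is a finite set $\mathcal M\subset\mathcal S^5$, depending only on $q$, with the following property. For $t\ge0$ and $\phi_1,\phi_2\in X$, put $W_1:=S_1^\mu(t)\phi_1$ and $W_2:=S_2^\nu(t)\phi_2$. Then $(t+|x|)|B[q](W_1,W_2)|\lesssim\mathcal R$ almost everywhere, where
\[
\mathcal R:=\sum_{m\in\mathcal M}\sum_{\Gamma\in\mathcal G}\big|B[m](S_1^\mu(t)\Gamma\phi_1,W_2)\big|+\big|B[m](W_1,S_2^\nu(t)\Gamma\phi_2)\big|.
\]
In particular, by \eqref{holder},
\be\label{weighted}
\|(t+|x|)B[q](W_1,W_2)\|_2\lesssim\|\phi_1\|_X\|W_2\|_Y+\|W_1\|_Y\|\phi_2\|_X.
\ee
\end{lemma}

\begin{proof}
Write $F[m]:=B[m](W_1,W_2)$. For $m\in\mathcal S^6$, one integration by parts in $\xi$ gives
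\[
x_jF[m]-tF[v_jm]=B[m]\big(S_1^\mu(t)x_j\phi_1,W_2\big)+B\big[i|\xi|\p_{\xi_j}m\big]\big(S_1^\mu(t)|D|^{-1}\phi_1,W_2\big).
\]
This is justified because $m(\cdot,\eta)\widehat{W_1}\in H^1$ uniformly in $\eta$, by Hardy's inequality, and $\widehat{W_2}\in L^1$. Integration by parts in $\eta$ gives the analogous identity with $w_j$ in place of $v_j$. We use these identities for finitely many $m$, and take $\mathcal M$ to be the set of symbols appearing on the right.

Write $F\equiv F'$ if $|F-F'|\lesssim(t+|x|)\mathcal R$. For $p,\tilde p\in\{v,w\}$ we have
\[
x_ix_jF[m]-t^2F[p_i\tilde p_jm]=x_i\big(x_jF[m]-tF[\tilde p_jm]\big)+t\big(x_iF[\tilde p_jm]-tF[p_i\tilde p_jm]\big),
\]
and therefore
\be\label{swap}
t^2F[p_i\tilde p_jm]\equiv x_ix_jF[m].
\ee
Since $|v|_1=|w|_2=1$, it follows that
\be\label{cones}
|x|_1^2F[m]\equiv t^2F[m]\equiv|x|_2^2F[m].
\ee
By \eqref{tangent}, this forces $|x'|^2F[m]\equiv0$. Hence $x_ix_jF[m]\equiv0$ for $i,j\in\{2,3\}$, and by \eqref{cones} also $(t^2-x_1^2)F[m]\equiv0$. Now \eqref{q} and \eqref{swap} give
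\[
t^2F[q]\equiv\frac14(t^2-x_1^2)F[1]+\sum_{i,j\in\{2,3\}}x_ix_jF[m_{ij}]\equiv0.
\]
By \eqref{cones} with $m=q$, also $|x|^2F[q]\equiv0$. Thus $(t+|x|)^2|F[q]|\lesssim(t+|x|)\mathcal R$.
\end{proof}

\subsection{Proof of Proposition \ref{propE}}

Let $\mathcal E(t):=\sum_{a,\mu}\|h_a^\mu(t)\|_X$. By \eqref{profile} and \eqref{velocity}, $\|x\p_th_a^\mu\|_2\lesssim\|(t+|x|)\N_a\|_2$. So \eqref{tame}, \eqref{weighted} and \eqref{bootstrap} give
\[
\|\p_th_a^\mu\|_X\lesssim\|\N_a\|_{H^{N_0}}+\|(t+|x|)\N_a\|_2\lesssim\epsilon_1\jb t^{-1}\mathcal E(t).
\]
By Gronwall's inequality, $\mathcal E(t)\lesssim\epsilon_0(1+t)^{C\epsilon_1}$. This is \eqref{E1} once $C\epsilon_1\le\delta$. Inserting \eqref{E1} in the last display gives \eqref{E2}.\qed

\section{The spacetime $L^1$-estimate of nonlinearities}\label{Lone}

\begin{proposition}\label{propL}
Under \eqref{bootstrap}, for $T\in[0,T_*]$ and $k\in\Z$,
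\be\label{L1}
\int_T^{T_*}\|P_k\N_a(t)\|_1dt\lesssim\epsilon_1^2\jb T^{-1/100}2^{-10k_+}.
\ee
\end{proposition}

For $\{a,b\}=\{1,2\}$, $T\ge1$ and $t\in[T,2T]$, set
\[
\ell:=T^{1/40},\qquad R:=T^{37/40},\qquad\Sigma_t:=\big\{x:\ \big||x|_b-t\big|\le\ell,\ \big||x|_a-t\big|\ge R\big\}.
\]
We show that a localized wave of type $b$ is small off $\Sigma_t$, while any wave of type $a$ is small on $\Sigma_t$ after averaging in time.

\subsection{Concentration near one cone}

\begin{lemma}\label{concentration}
For $\phi\in X$, $t\in[T,2T]$, $k\in\Z$ and $z\in\R^3$, the function $W:=S_b^\nu(t)P_k\phi$ satisfies
\[
\|W(\cdot-z)\|_{L^2(\R^3\setminus\Sigma_t)}\lesssim T^{-1/40}\big(\jb{2^kz}\|\phi\|_X+T\|W\|_\infty\big).
\]
\end{lemma}

\begin{proof}
Let $S=S_b^\nu(t)$ and $V=V_b^\nu(D)$. By \eqref{velocity},
\[
(x_j^2-t^2V_j^2)W=x_jS(x_jP_k\phi)+tS(x_jV_jP_k\phi).
\]
Multiply by $(A_b^{-1})_{jj}$, sum over $j$, and divide by $|x|_b+t$. Using \eqref{hardy}, we get $\|(|x|_b-t)W\|_2\lesssim\|\phi\|_X$. Also $|z|\|W\|_2\lesssim2^k|z|\|\phi\|_X$. Therefore
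\[
\|(|x|_b-t)W(x-z)\|_{L^2_x}\lesssim\jb{2^kz}\|\phi\|_X,
\]
which takes care of the region $||x|_b-t|>\ell$.

The rest of $\R^3\setminus\Sigma_t$ lies in $\mathcal C_t:=\{||x|_b-t|\le\ell,\ ||x|_a-t|\le R\}$. There $|x'|^2\lesssim RT$ by \eqref{tangent}. For large $T$ it follows that $|x_1|\sim T$ and $|\p_{x_1}|x|_b|\sim1$, so for each $x'$ the variable $x_1$ ranges over a set of measure $O(\ell)$. Thus $|\mathcal C_t|\lesssim\ell RT=T^{2-1/20}$, a bound which is trivial for bounded $T$. The contribution of $\mathcal C_t$ is at most $|\mathcal C_t|^{1/2}\|W\|_\infty$.
\end{proof}

\subsection{Crossing the other cone}

We use the Calder\'on--Vaillancourt theorem \cite{CV}: there is an absolute $n$ such that, for smooth $p$ with bounded derivatives, the operator $p(x,D)f:=(2\pi)^{-3}\int e^{ix\cdot\xi}p(x,\xi)\widehat f(\xi)\,d\xi$ satisfies
\be\label{CV}
\|p(x,D)\|_{L^2\to L^2}\lesssim\sum_{|\beta|,|\gamma|\le n}\|\p_x^\beta\p_\xi^\gamma p\|_{L^\infty}.
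\ee

\begin{lemma}\label{crossing}
For every $f\in L^2$,
\[
\int_T^{2T}\|S_a^\mu(t)f\|_{L^2(\Sigma_t)}^2dt\lesssim T^{1-1/20}\|f\|_2^2.
\]
\end{lemma}

\begin{proof}
We may assume that $T$ is large. Write $S=S_a^\mu$ and $V=V_a^\mu$, and set
\[
\lambda:=T^{-3/40},\qquad L:=T^{3/4},\qquad f_{\rm lo}:=\theta(|D|/\lambda)f,\qquad f_{\rm hi}:=f-f_{\rm lo}.
\]

$\bullet$\quad\textit{Low frequencies.} The kernel $H$ of $\theta(|D|/\lambda)$ is $O(\lambda^3\jb{\lambda x}^{-4})$. By \eqref{area} and scaling, $\int_{\Sigma_t}|H(x-y)|\,dx\lesssim\lambda\ell=T^{-1/20}$ for all $y$. Since $|S(t)f_{\rm lo}|^2\lesssim|H|*|S(t)f|^2$, we get $\|S(t)f_{\rm lo}\|^2_{L^2(\Sigma_t)}\lesssim T^{-1/20}\|f\|_2^2$ for each $t$.

\smallskip
$\bullet$\quad\textit{Reduction to rays.} Let
\[
\chi_t(x):=\theta\Big(\frac{|x|_b-t}L\Big)\Big[1-\theta\Big(\frac{2(|x|_a-t)}R\Big)\Big].
\]
Then $\chi_t\ge\mathbf 1_{\Sigma_t}$, so
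\be\label{quad}
\|S(t)f_{\rm hi}\|^2_{L^2(\Sigma_t)}\le\big(S(-t)\chi_tS(t)f_{\rm hi},f_{\rm hi}\big)_{L^2}.
\ee
We have $|\p^\beta\chi_t|\lesssim L^{-|\beta|}$, and the support of $\chi_t$ has volume $O(T^2L)$. By the Cauchy--Schwarz inequality and Plancherel's theorem,
\[
\int|\zeta|^2|\widehat{\chi_t}(\zeta)|\,d\zeta\lesssim L^{-3/2}\big\||\zeta|^2\jb{L\zeta}^2\widehat{\chi_t}\big\|_2\lesssim TL^{-3}.
\]
Fourier inversion gives
\[
S(-t)\chi_tS(t)=(2\pi)^{-3}\int\widehat{\chi_t}(\zeta)\,e^{ix\cdot\zeta}e^{i\mu t(\Lambda_a(D+\zeta)-\Lambda_a(D))}d\zeta.
\]
For all $\zeta$ and all $\xi\ne0$,
\[
|\Lambda_a(\xi+\zeta)-\Lambda_a(\xi)-\zeta\cdot\nabla\Lambda_a(\xi)|\lesssim|\zeta|^2/|\xi|.
\]
This is Taylor's formula if $|\zeta|\le|\xi|/2$, and the Lipschitz bound otherwise. When acting on $f_{\rm hi}$, we may therefore replace the last exponential by $e^{it\zeta\cdot V(D)}$, with a total error $O(T\lambda^{-1}\cdot TL^{-3}\|f\|_2)$ in $L^2$. The resulting operator has symbol $\chi_t(x+tV(\xi))$. Since $T^3\lambda^{-1}L^{-3}=T^{33/40}$, integration in time gives
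\be\label{egorov}
\Big\|\int_T^{2T}S(-t)\chi_tS(t)f_{\rm hi}\,dt-p(x,D)f\Big\|_2\lesssim T^{33/40}\|f\|_2,
\ee
where
\[
p(x,\xi):=\big(1-\theta(|\xi|/\lambda)\big)\int_T^{2T}\chi_t\big(x+tV(\xi)\big)\,dt.
\]

$\bullet$\quad\textit{The time spent by a ray.} Fix $y\in\R^3$ and $v$ with $|v|_a=1$. Suppose that
\[
J:=\{t\in[T,2T]:y+tv\in\operatorname{supp}\chi_t\}
\]
has positive measure. For $t\in J$ we have $|y|_a\ge\big||y+tv|_a-t\big|\ge R/2$. Hence the polynomial $\Pi(t):=|y+tv|_b^2-t^2$, of degree at most two, satisfies $\Pi(0)\gtrsim R^2$. On the other hand, $|\Pi|\lesssim TL$ on $J$. Choose three points of $J$ at mutual distances at least $|J|/4$. Lagrange interpolation at these points gives $\Pi(0)\lesssim TL\,(T/|J|)^2$. Therefore
\be\label{ray}
|J|\lesssim T(TL)^{1/2}R^{-1}=T^{1-1/20}.
\ee

Derivatives of $\chi_t$ are supported in $\operatorname{supp}\chi_t$. Each $\xi$-derivative of $p$ costs at most $T/(L\lambda)\le L$. So \eqref{ray} implies
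\[
|\p_x^\beta\p_\xi^\gamma p|\lesssim T^{1-1/20}L^{|\gamma|-|\beta|}.
\]
Now apply \eqref{CV} to $p(Lx,\xi/L)$, whose operator is unitarily equivalent to $p(x,D)$. This gives $\|p(x,D)\|_{L^2\to L^2}\lesssim T^{1-1/20}$. Together with \eqref{quad} and \eqref{egorov}, this proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{propL}}

Let $\N$ be either $\N_1$ or $\N_2$. Fix $T\in[1,T_*]$ and let $I:=[T,2T]\cap[0,T_*]$. We first prove that
\be\label{dyadic}
\int_I\|\N(t)\|_1dt\lesssim\epsilon_1^2T^{-1/50}.
\ee
By Lemma \ref{null} and \eqref{rep}, for $t\in I$ the function $T|\N|$ is bounded by a finite sum of terms
\[
\sum_k\int_{\R^3}|G_{k,z}(t,x)|\,|U_{k,z}(t,x)|\,dz,
\]
where $\{a,b\}=\{1,2\}$, $\Gamma\in\mathcal G$, and
\[
G_{k,z}(t):=S_a^\mu(t)m_{k,z}(D)\Gamma h_a^\mu(t),\qquad U_{k,z}(t,x):=P_kU_b^\nu(t,x-z).
\]
Let $\Sigma:=\{(t,x):t\in I,\ x\in\Sigma_t\}$.

Write $\Gamma h_a^\mu(t)=\Gamma h_a^\mu(T)+\int_T^t\Gamma\p_sh_a^\mu(s)\,ds$. By Proposition \ref{propE},
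\[
\|\Gamma h_a^\mu(T)\|_2+\int_I\|\Gamma\p_sh_a^\mu(s)\|_2\,ds\lesssim\epsilon_1T^\delta.
\]
Hence Minkowski's inequality and Lemma \ref{crossing} give
\[
\|G_{k,z}\|_{L^2(I\times\R^3)}+T^{1/40}\|G_{k,z}\|_{L^2(\Sigma)}\lesssim\epsilon_1T^{1/2+\delta}\kappa_k(z).
\]
For the other factor, \eqref{hardy}, Lemma \ref{concentration}, \eqref{E1} and \eqref{bootstrap} give
\[
\|U_{k,z}\|_{L^2(I\times\R^3)}\lesssim\epsilon_1T^{1/2+\delta}2^{-|k|},\qquad\|U_{k,z}\|_{L^2((I\times\R^3)\setminus\Sigma)}\lesssim\epsilon_1T^{1/2+\delta}T^{-1/40}\jb{2^kz}.
\]
Apply the Cauchy--Schwarz inequality on $\Sigma$ and on its complement. Since $\int\jb{2^kz}\kappa_k(z)\,dz\lesssim1$, we obtain
\[
\int_I\|\N(t)\|_1dt\lesssim\epsilon_1^2T^{2\delta}\sum_{k\in\Z}\min\{T^{-1/40},2^{-|k|}\}\lesssim\epsilon_1^2T^{2\delta-1/40}\log(2T).
\]
As $\delta\le10^{-3}$, this proves \eqref{dyadic}.

It remains to gain derivatives. By \eqref{hardy} and \eqref{E1}, $[U_a^\mu(t)]_2\lesssim\epsilon_1\jb t^\delta$. So \eqref{tame} with $p=1$ gives
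\[
\|P_k\N(t)\|_1\lesssim\epsilon_1^2\jb t^{2\delta}2^{-N_0k_+}.
\]
This bound suffices for $t\le1$. On $I$, we combine it with \eqref{dyadic}:
\[
\int_I\|P_k\N(t)\|_1dt\lesssim\epsilon_1^2\big(T^{-1/50}\big)^{199/200}\big(T^{1+2\delta}2^{-N_0k_+}\big)^{1/200}\le\epsilon_1^2T^{-1/100}2^{-10k_+}.
\]
Summing over dyadic time intervals gives \eqref{L1}.\qed

\end{document}
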